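\documentclass[a4paper,10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}

\begin{document}

\title[A spectral gap estimate: short proofs]{Short proofs of a spectral gap estimate\\ and of van den Berg's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Georgiev, Mukherjee and Steinerberger estimated the first Dirichlet eigenvalue $\lambda_1$ of $-d^2/dx^2+V$ on an interval through the measure $w_V(y)$ of the set $\{V\le y\}$. We prove their estimate in a few lines and improve its constant from $1/250$ to $3/8$: for $V\ge0$,
$$\lambda_1\ge\frac38\,\inf_{y}\left(\frac1{w_V(y)^2}+y\right).$$
We also give a short proof of their second main result, the inequality
$$\|u\|_{L^\infty}\lesssim\frac1{\rho^{n/2}}\left(\frac\rho D\right)^{1/6}\|u\|_{L^2}$$
for the ground state of a convex domain in $\mathbb R^n$ of inradius $\rho$ and diameter $D$. They proved it for $n=2$, and Beck proved it for all $n$. Our argument rests on an inscribed cylinder and is the same in every dimension.
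\end{abstract}

\maketitle

\section{Introduction and statement of results}

\subsection{Introduction and result}
Let $V:[a,b]\to\mathbb R$ be measurable and bounded from below. The ground state energy of $-d^2/dx^2+V$ under Dirichlet conditions is
$$\lambda_1=\inf\left\{\int_a^b f'(x)^2+V(x)f(x)^2\,dx\ :\ f\in H^1_0(a,b),\ \|f\|_{L^2}=1\right\}.$$
Confining a particle to the region where $V\le y$ keeps its potential energy below $y$, at a price in kinetic energy. The best compromise is measured by
$$M=\inf_{y>\inf V}\left(\frac1{w_V(y)^2}+y\right),\qquad\mbox{where}\quad w_V(y)=|I_y|,\quad I_y=\{x\in[a,b]:V(x)\le y\},$$
and $1/0=\infty$. The number $M$ is finite. Since $w_V$ is nondecreasing and vanishes below $\inf V$, the infimum may just as well be taken over all $y\in\mathbb R$. Extending a result of Jerison \cite{jer}, Georgiev, Mukherjee \& Steinerberger \cite[Theorem 1]{gms} showed that $M$ controls $\lambda_1$. We prove their theorem in the following form.

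\begin{theorem}\label{th:1}
If $V\ge c$ for some $c\in\mathbb R$, then
$$\lambda_1-c\ \ge\ \frac38\,(M-c).$$
If the infimum defining $M$ is attained at a level $y^*$ for which $I_{y^*}$ is an interval, then also
$$\lambda_1-c\ \le\ \pi^2(M-c).$$
\end{theorem}

For $c=0$ these are the two inequalities of \cite{gms}, with $3/8$ in place of $1/250$. They are printed there without $c$ for all $V$ bounded from below, but the proof uses the normalization $V\ge0$, and some normalization is necessary. Indeed, replacing $V$ by $V-K$ lowers both $\lambda_1$ and $M$ by $K$, so that $\lambda_1\ge M/250$ and $\lambda_1\le\pi^2M$ both fail for large $K$.

The proof in \cite{gms} uses symmetric rearrangement, the shape of the ground state, a case distinction and an optimization over three parameters. Our observation is that it suffices to look at the single level $y=M/2$ (when $c=0$). What remains is the standard computation behind the classical bound $-d^2/dx^2-W\ge-\frac14(\int W)^2$ for $W\ge0$ (see \cite{kel,hlt}), which we carry out below for $W=y\mathbf 1_{I_y}$.

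\subsection{The application}
Chiti \cite{chi} proved that the Dirichlet ground state $u$ of a domain in $\mathbb R^n$ of inradius $\rho$ satisfies $\|u\|_{L^\infty}\lesssim\rho^{-n/2}\|u\|_{L^2}$. Van den Berg \cite{vdb} conjectured that a convex domain of diameter $D$ allows an extra factor $(\rho/D)^{1/6}$. The planar case is the second main result of \cite{gms}, and the general case is due to Beck \cite{beck}.

\begin{theorem}\label{th:2}
Let $n\ge2$ and let $u$ be the first Dirichlet eigenfunction of $-\Delta$ on a bounded open convex set $\Omega\subset\mathbb R^n$ of inradius $\rho$ and diameter $D$. Then
$$\|u\|_{L^\infty}\le\frac{C_n}{\rho^{n/2}}\left(\frac\rho D\right)^{1/6}\|u\|_{L^2},$$
where $C_n$ depends only on $n$. One can take $C_2=3.2$.
\end{theorem}

In \cite{gms} the planar case is derived from Theorem \ref{th:1} and the pointwise approximation of $u$ by Grieser \& Jerison \cite{gj}. Beck avoids that approximation. He compares the eigenvalue of $\Omega$ with those of its cross-sections and deduces that $u$ varies slowly in the long direction. We follow this plan, and Step 2 below is essentially his \cite[Proposition 2.2, Lemma 3.2]{beck}.

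The simplification is in the other two steps. Beck proves the eigenvalue comparison with test functions on cones, and controls the resulting error terms by an induction over cross-sections of all dimensions. We inscribe a right cylinder, on which the variables separate and no such terms appear. In the plane this cylinder is a rectangle, which van den Berg \cite[Section 3]{vdb2} used in the same way in work on the torsion function. To reach the $L^\infty$ norm, Beck uses the log-concavity of $u$ and the John ellipsoid of a level set. We use only the Gaussian bound on the heat kernel, a familiar tool for bounding eigenfunctions \cite[Example 2.1.8]{dav}. Beck's theorem also accounts for several long directions at once; we recover this refinement at the end of the paper.

\section{Proofs}

Both proofs use a well-known inequality. If $f\in H^1_0(a,b)$, then $f(x)^2=\int_a^xff'-\int_x^bff'$, so
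\begin{equation}\label{eq:sup}
f(x)^2\le\int_a^b|ff'|\le\|f\|_{L^2}\|f'\|_{L^2}\qquad\mbox{for all }x\in[a,b].
\end{equation}

\subsection{Proof of Theorem \ref{th:1}}
\begin{proof}
Subtracting $c$ from $V$, we may assume that $c=0$. Then $M>0$.

\textbf{Upper bound.} Test with one arch of a sine wave supported on the interval $I_{y^*}$, where $V\le y^*$. Since $y^*\ge0$, this gives $\lambda_1\le\pi^2/w_V(y^*)^2+y^*\le\pi^2M$.

\textbf{Lower bound.} Put $y=M/2$ and $w=w_V(y)$. By the definition of $M$ we have $w^{-2}+y\ge2y$, that is, $yw^2\le1$. Let $f\in H^1_0(a,b)$ with $\|f\|_{L^2}=1$, and put $s=\|f'\|_{L^2}$. Then $\int_{I_y}f^2\le ws$ by \eqref{eq:sup}. Since $V\ge y-y\mathbf 1_{I_y}$, completing the square gives
\[
\int_a^b f'(x)^2+V(x)f(x)^2\,dx\ \ge\ s^2+y-yws\ \ge\ y-\frac{y^2w^2}4\ \ge\ \frac34\,y=\frac38\,M.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{th:2}}
\begin{proof}
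The idea is that the directions orthogonal to a diameter consume almost all the energy of $u$, which leaves too little for $u$ to concentrate along the diameter.

Let $\lambda$ be the eigenvalue of $u$. Normalize $\|u\|_{L^2}=1$ and extend $u$ by zero, so that $u\in H^1(\mathbb R^n)$. Choose Cartesian coordinates $(x,z)\in\mathbb R\times\mathbb R^{n-1}$ in which $[0,D]\times\{0\}\subset\overline\Omega$. For each nonempty cross-section $\Omega_x=\{z:(x,z)\in\Omega\}$, let $\mu(x)$ be its first Dirichlet eigenvalue in $\mathbb R^{n-1}$.

\medskip
\textit{Step 1} (An inscribed cylinder).
Let $0<\varepsilon<1$. By convexity, $\Omega$ contains the set
$$(1-\varepsilon)\big(\{x\}\times\Omega_x\big)+\varepsilon\big((0,D)\times\{0\}\big).$$
This is a right cylinder with base $(1-\varepsilon)\Omega_x$ and length $\varepsilon D$ (Figure \ref{fig}). Domain monotonicity and separation of variables give
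$$\lambda\le\frac{\mu(x)}{(1-\varepsilon)^2}+\frac{\pi^2}{\varepsilon^2D^2}.$$
Multiplying by $(1-\varepsilon)^2$, which lies between $1-2\varepsilon$ and $1$, we get
$$\lambda-\mu(x)\le2\varepsilon\lambda+\frac{\pi^2}{\varepsilon^2D^2}.$$
This last inequality is trivially true for $\varepsilon\ge1$ as well. We may therefore take $\varepsilon^3=\pi^2/(\lambda D^2)$, and find that every nonempty cross-section satisfies
\begin{equation}\label{eq:section}
\mu(x)\ge\lambda-\delta,\qquad\mbox{where}\quad\delta=3\left(\frac{\pi\lambda}D\right)^{2/3}.
\end{equation}

\begin{figure}[h!]
\begin{center}
\begin{tikzpicture}[scale=1]
\fill[gray!25] (1.4,-0.7) rectangle (4.4,0.7);
\draw (1.4,-0.7) rectangle (4.4,0.7);
\draw[thick] (5,0) ellipse (5 and 1.25);
\draw[dashed] (0,0)--(2,1)--(10,0)--(2,-1)--cycle;
\draw[ultra thick] (0,0)--(10,0);
\draw[ultra thick] (2,-1)--(2,1);
\node at (-0.3,0) {$0$};
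\node at (10.3,0) {$D$};
\node at (1.9,1.3) {$\Omega_x$};
\node at (8.8,1.15) {$\Omega$};
\end{tikzpicture}
\end{center}
\caption{A convex combination of a cross-section and a diameter is a cylinder.}\label{fig}
\end{figure}

\textit{Step 2} (The mass of a cross-section).
For $v\in C_c^\infty(\Omega)$, applying \eqref{eq:section} to each $v(x,\cdot)$ and integrating in $x$ gives $\|\nabla_zv\|_{L^2}^2\ge(\lambda-\delta)\|v\|_{L^2}^2$. By density the same holds for $u$, and so
\begin{equation}\label{eq:derivative}
\|\partial_xu\|_{L^2}^2=\lambda-\|\nabla_zu\|_{L^2}^2\le\delta.
\end{equation}
Now apply the first inequality of \eqref{eq:sup} to $u(\cdot,z)$ and integrate in $z$. For almost every $x$,
\begin{equation}\label{eq:mass}
\int_{\mathbb R^{n-1}}u(x,z)^2\,dz\le\int_\Omega|u\,\partial_xu|\le\sqrt\delta.
\end{equation}

\medskip
\textit{Step 3} (The $L^\infty$ bound).
By the maximum principle, the Dirichlet heat kernel of $\Omega$ lies between $0$ and the free heat kernel (see \cite[Example 2.1.8]{dav}). Hence $e^{-\lambda t}|u|\le p_t*|u|$ for $t>0$, where
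$$p_t(x,z)=\frac{e^{-(x^2+|z|^2)/4t}}{(4\pi t)^{n/2}}\le\frac1{(4\pi t)^{(n-1)/2}}\cdot\frac{e^{-x^2/4t}}{(4\pi t)^{1/2}}.$$
Here $p_t$ is a probability density on $\mathbb R^n$, and the last factor is one on $\mathbb R$. The Cauchy--Schwarz inequality and \eqref{eq:mass} therefore give
$$e^{-2\lambda t}u^2\le p_t*u^2\le\frac{\sqrt\delta}{(4\pi t)^{(n-1)/2}}.$$
With $t=1/(4\lambda)$ this reads
$$\|u\|_{L^\infty}^2\le\sqrt{3e}\left(\frac\lambda\pi\right)^{(n-1)/2}\left(\frac{\pi\lambda}D\right)^{1/3}.$$
Finally, $\Omega$ contains a ball of radius $\rho$, so $\lambda\le\Lambda_n/\rho^2$, where $\Lambda_n$ is the first eigenvalue of the unit ball. Thus $\|u\|_{L^\infty}^2\le C_n^2\,\rho^{-n}(\rho/D)^{1/3}$. In the plane, $\Lambda_2<5.79$ and $\sqrt{3e}\,\pi^{-1/6}\Lambda_2^{5/6}<3.2^2$.
\end{proof}

We close with Beck's refinement \cite[Theorem 1.1]{beck}, which is not needed for either theorem. Suppose that $\Omega$ contains an ellipsoid with axes of lengths $N_1\ge\dots\ge N_n$, parallel to the coordinate axes. The refinement says that, up to constants depending only on $n$,
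\begin{equation}\label{eq:beck}
\|u\|_{L^\infty}\lesssim N_n^{-n/2}\prod_{j=1}^{n-1}\left(\frac{N_n}{N_j}\right)^{1/6}\|u\|_{L^2}.
\end{equation}
Keep the normalization $\|u\|_{L^2}=1$. Steps 1 and 2 work for any segment in $\overline\Omega$, not just a diameter. So \eqref{eq:derivative} shows that $F=u^2$ satisfies $\|\partial_jF\|_{L^1}\le2\|\partial_ju\|_{L^2}\lesssim(\lambda/N_j)^{1/3}$ for every $j$. At this point we use, as Beck does, the theorem of Brascamp \& Lieb \cite{bl} that the positive ground state of a convex domain is log-concave. Take any point of $\Omega$ as the origin and put $\theta=(n-1)/n$. Log-concavity gives $F(0)^{1/(n-1)}F(X)\le F(\theta X)^{1/\theta}$ for all $X\in\mathbb R^n$. Integrating in $X$ yields the first inequality in
$$F(0)\lesssim\|F\|_{L^{n/(n-1)}}^n\le\prod_{j=1}^n\|\partial_jF\|_{L^1}\lesssim\prod_{j=1}^n\left(\frac\lambda{N_j}\right)^{1/3},$$
and the second is the Gagliardo--Nirenberg inequality \cite{nir}, valid for all $F\in W^{1,1}(\mathbb R^n)$. Since $\lambda\lesssim N_n^{-2}$, this proves \eqref{eq:beck}.

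\end{document}
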